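# A random matrix model with a multifractal phase between the localization and ergodic transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The non-ergodic extended states of the generalized Rosenzweig–Porter model are only fractal: their dimensions $D_q$ are all equal for $q>1/2$. We show that giving each site its own coupling constant produces an entire multifractal phase. For the orthogonal and unitary classes we rigorously locate the ergodic and localization transitions and find the spectrum $f(\alpha)$ of almost every eigenstate between them. Every concave spectrum with the Mirlin–Fyodorov symmetry and a unique support dimension $0<D_1<1$ is realized, including the parabolic one. We also compute the overlap of eigenfunctions, and exhibit multifractal ensembles with exactly Wigner–Dyson level statistics.

## I. Introduction

Many-body localization [1] has created a demand for solvable models whose eigenstates are extended but non-ergodic over a whole range of parameters. Such states are described by the moments $I_q=\sum_j|\psi(j)|^{2q}\sim N^{-\tau(q)}$ and the dimensions $D_q=\tau(q)/(q-1)$. They are called multifractal if $D_q$ varies with $q\ge1$. Multifractality is familiar from the Anderson transition, where it is confined to a critical point [2].

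Kravtsov, Khaymovich, Cuevas and Amini [3] argued that the Rosenzweig–Porter (RP) ensemble with hopping variance $N^{-\gamma}$ is ergodic for $\gamma<1$, localized for $\gamma>2$, and non-ergodic in between. The intermediate states have a Lorentzian envelope [4], and they are now understood rigorously [5–8]. In particular, Fyodorov, Shcherbina and Shcherbina [8] recently proved the spectrum $f(\alpha)$ of Ref. [3] in the unitary class. These states have a single dimension, $D_q=2-\gamma$ for all $q>1/2$.

Heavy-tailed hopping was proposed as a source of true multifractality [9,10]. Kutlin and Khaymovich [11] then argued that no RP model with regular diagonal disorder and independent, identically distributed hopping has a multifractal phase. Nontrivial dimensions have been found in other settings: Gaussian matrices with site weights and no diagonal disorder [12], heterogeneous networks [13], and states with power-law tails [14]. To our knowledge, no RP ensemble has been proved to have a multifractal phase, and the spectra such a phase can have are not known.

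We settle both questions for the ensemble

$$H_{jk}=v_j\delta_{jk}+\lambda_j\lambda_kW_{jk},\qquad \lambda_j^2=N^{-\gamma/2-s_j}.\tag{1}$$

The $v_j$ are independent standard normal variables, with density $p$. The $N\times N$ matrix $W$ is real symmetric ($\beta=1$) or complex Hermitian ($\beta=2$), with density proportional to $e^{-\beta\,{\rm tr}W^2/4}$. Matrices of this form were introduced by Truong and Ossipov [12]. The choice $s_j=0$ gives the model of Ref. [3], up to a negligible addition to the diagonal variance.

The weights are described by a continuous concave function $g:J\to[0,1]$ on an interval $J=[s_-,s_+]\ni0$, with $g(s)=1$ exactly at $s=0$. We assume that $\max_j{\rm dist}(s_j,J)\to0$ and that

$$\#\{j:s_j\in S\}=N^{\sup_{S\cap J}g+o(1)}\tag{2}$$

for every open interval $S$ meeting $J$. Independent $s_j$ with density proportional to $N^{g(s)}$ satisfy this in probability. That suffices for our results, by conditioning on the weights and passing to subsequences. All sites are then statistically equivalent.

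The transitions can be anticipated from the golden-rule widths of the sites. Define $M>0$, $T$ and $\Gamma_j$ by

$$T=M^2=\sum_j\min(1,M\lambda_j^2),\qquad \Gamma_j=M\lambda_j^2=N^{-u_j}.\tag{3}$$

The solution is unique, and $\lambda_j^2\lambda_k^2=\Gamma_j\Gamma_k/T$. Taking logarithms in (3) and using (2) gives $u_j=u_0+s_j+o(1)$, where $u_0$ solves

$$\gamma=\Phi(u_0),\qquad \Phi(u)=2u+\max_{s\in J}\,[g(s)-(u+s)_+].\tag{4}$$

The function $\Phi$ is continuous and increases with slope at least 1. The typical width $N^{-u_0}$ equals the bandwidth at $\gamma=\Phi(0)=1$. It equals the level spacing at

$$\gamma_c=\Phi(1)=2+\max_{s\in J}\,[g(s)-(1+s)_+].$$

We show that these are the two transitions. Section II gives the distribution of amplitudes, and Sec. III determines which spectra occur. Sections IV and V treat the overlap and the level statistics. The longer proofs are in the appendices.

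The proofs start from the Kac–Rice formula for an eigenvector [8,15]. In Ref. [8] the determinant in this formula is evaluated by Grassmann integration, for $\beta=2$ and equal couplings. We show instead that it changes probabilities by at most a power of $N$. This makes both symmetry classes and arbitrary couplings accessible.

## II. Distribution of eigenfunction amplitudes

We say that *almost all* eigenvectors satisfy $X=N^{x+o(1)}$ if, for every $\varepsilon>0$, the fraction with $X\notin[N^{x-\varepsilon},N^{x+\varepsilon}]$ tends to zero in probability. Other asymptotic statements are understood in the same way.

Put $G(u)=g(u-u_0)$ for $u\in u_0+J$. For $0<u_0<1$ define

$$f(\alpha)=\max_{u\ge|\alpha-1|}\Big[G(u)-\frac{1+u-\alpha}{2}\Big].\tag{5}$$

This function is continuous and concave on its domain, and it has the symmetry [16]

$$f(1+x)=f(1-x)+x.\tag{6}$$

Its maximum is 1, attained only at $\alpha_0=1+u_0$. Let $\alpha_{\min}=\min\{\alpha:f(\alpha)\ge0\}$.

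**Theorem 1.** *For $\beta=1,2$, almost all eigenvectors of (1) have the following properties.*

*(i) If $\gamma<1$, then $\max_j|\psi(j)|^2=N^{-1+o(1)}$. Hence $D_q=1$ for all $q>0$.*

*(ii) If $1<\gamma<\gamma_c$, then*

$$\#\{j:|\psi(j)|^2\ge N^{-\alpha}\}=N^{f(\alpha)+o(1)}\qquad(\alpha_{\min}<\alpha\le\alpha_0),$$

*and this set is empty for $\alpha<\alpha_{\min}$. For every $q>0$,*

$$I_q=N^{-\tau(q)+o(1)},\qquad \tau(q)=\min_{\alpha\ge\alpha_{\min}}[q\alpha-f(\alpha)].$$

*(iii) If $\gamma>\gamma_c$, then $\max_j|\psi(j)|^2=1-o(1)$.*

The theorem describes individual eigenvectors, so the multifractality is not produced by averaging over states of different kinds.

The main step in (ii) is to prove that

$$|\psi_n(j)|^2=N^{-1+o(1)}L_j(E_n)\,|z_j|^2,\qquad L_j(E)=\frac{\Gamma_j}{(v_j-E)^2+\Gamma_j^2},\tag{7}$$

where $z$ behaves like a standard Gaussian vector. Equation (5) then comes from counting resonances, as in Refs. [9,11]. About $N^{G(u)-t}$ sites have width $N^{-u}$ and detuning $N^{-t}$, where $0\le t\le u$. Their amplitude exponent is $\alpha=1+u-2t$. Appendices A–C prove (ii), and Appendix D proves (i) and (iii).

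For $J=\{0\}$ we recover the results of Ref. [3]: $\gamma_c=2$, and $f(\alpha)=1+(\alpha-\gamma)/2$ for $2-\gamma\le\alpha\le\gamma$.

## III. The fractal dimensions $D_q$

By (6), $f(\alpha)\le\alpha$ with equality only at $\alpha=2-\alpha_0$. Therefore

$$D_1=1-u_0,\qquad \lim_{q\to\infty}D_q=\alpha_{\min}.$$

If $s_+=0$, then $\alpha_{\min}=D_1$, and $D_q$ is constant for $q\ge1$. If $s_+>0$, then $f(1-u)\ge G(u)-u>0$ for $u$ slightly above $u_0$, so $\alpha_{\min}<D_1$. Thus **the whole phase $1<\gamma<\gamma_c$ is multifractal if and only if $s_+>0$.** The peaks responsible for this sit on weakly coupled sites that resonate with $E_n$.

The properties of $f$ listed in Sec. II are the only constraints on it.

**Theorem 2.** *Let $f_*$ be continuous and concave on a compact interval centered at 1. Suppose that it obeys (6) and attains its maximum, equal to 1, at a single point $\alpha_0\in(1,2)$. Then there are weights and a value $\gamma\in(1,\gamma_c)$ for which $f=f_*$ wherever either function is nonnegative.*

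*Proof.* By (6), $f_*(2-\alpha_0)=2-\alpha_0>0$, so concavity gives $f_*>0$ on $[1,\alpha_0]$. Take $g(s)=f_*(\alpha_0+s)$ on the interval where $\alpha_0+s\ge1$ and $f_*(\alpha_0+s)\ge0$. Take $\gamma=\Phi(\alpha_0-1)$. Then $G(u)=f_*(1+u)$ on some interval $[0,u_+]$.

The function $f_*(1+u)-u/2$ is even and concave, so it does not increase for $u\ge0$. The maximum in (5) is therefore attained at $u=|\alpha-1|$. This gives $f(\alpha)=f_*(\alpha)$ for $|\alpha-1|\le u_+$. Outside this range $f$ is undefined, and $f_*$ is negative or undefined. ∎

A natural example is given by independent log-normal couplings. Let the $s_j$ be centered normal variables of variance $2\kappa/\ln N$. Then $g(s)=1-s^2/4\kappa$ for $|s|\le2\sqrt\kappa$, and (4) gives

$$\gamma=\begin{cases}1+2u_0-u_0^2/4\kappa,&u_0\le2\kappa,\\ 1+\kappa+u_0,&u_0\ge2\kappa,\end{cases}\qquad\gamma_c=\begin{cases}2+\kappa,&\kappa\le\frac12,\\ 3-1/(4\kappa),&\kappa\ge\frac12.\end{cases}$$

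For $\alpha_{\min}\le\alpha\le D_1$, Eq. (5) becomes $f(\alpha)=\alpha-(\alpha-D_1)^2/4\kappa$. Hence, throughout the intermediate phase,

$$D_q=D_1-\kappa(q-1),\qquad 1\le q\le\sqrt{1+D_1/\kappa}.$$

For larger $q$ one has $\tau(q)=q\alpha_{\min}$. On the line $\gamma=1+7\kappa/4$, $\kappa<1$, the spectrum is the exact parabola $f(\alpha)=1-(\alpha-1-\kappa)^2/4\kappa$.

## IV. Overlap of two eigenfunctions

Let $K_{nm}=N\sum_j|\psi_n(j)|^2|\psi_m(j)|^2$. For $y\ge0$ put

$$k(y)=\max_u\,[G(u)-1+y-|u-y|].\tag{8}$$

**Theorem 3.** *Let $1<\gamma<\gamma_c$, and suppose the maximum in (8) is attained at a point with $G(u)>u$. This always holds for $y\le u_0$. After discarding $o(N)$ eigenvectors, with probability tending to one, every pair with $\omega=|E_n-E_m|=N^{-y+o(1)}$ satisfies $K_{nm}=N^{k(y)+o(1)}$.*

The proof is in Appendix C. For equal couplings, (8) gives the plateau $N^{\gamma-1}$ and the tail $N^{1-\gamma}/\omega^2$ found numerically in Ref. [3]. For log-normal couplings a new regime appears between the plateau and the tail:

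$$K_{nm}=\frac{N^{o(1)}}{\omega}\exp\Big[-\frac{\ln^2(\omega N^{u_0})}{4\kappa\ln N}\Big],\qquad (u_0-2\kappa)_+\le y\le u_0.\tag{9}$$

The single Thouless energy is thus replaced by a continuum of scales.

## V. Local level statistics

Multifractal states at Anderson transitions are accompanied by statistics intermediate between Poisson and Wigner–Dyson [2]. Here this need not be so.

**Theorem 4.** *Let $\beta=1$ and $1<\gamma<2$. Suppose that all $s_j\ge0$, that at least half of them vanish, and that $s_+<2-\gamma$. For every fixed $E$, the point process $\{Np(E)(E_n-E)\}$ converges in law to the bulk process of the Gaussian orthogonal ensemble (GOE), with unit density.*

The proof is in Appendix E. In this family $\gamma_c=2$ and $D_1=2-\gamma$, as in Ref. [3], but the states are multifractal whenever $s_+>0$.

## VI. Comparison with related models

Our results are consistent with Ref. [11]. For random weights, the hopping elements in one row share the factor $\lambda_j$, so they are not independent. This prevents the widths from self-averaging, and Theorem 2 shows that nothing more is needed to obtain any admissible spectrum.

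Reference [3] observed an overlap $K\sim1/\omega$ on random regular graphs and noted its absence from the RP model. Equation (9) has this slope at the typical width. We do not claim a mapping between the two models.

Our eigenvector results concern exponents, and we do not treat the points $\gamma=1$ and $\gamma=\gamma_c$. We also make no claim about the branch $\alpha>\alpha_0$. It is affected by small values of $z_j$ and does not contribute to moments with $q>0$.

## Appendix A: The distribution of an eigenvector

Below, $c$ and $C$ are positive constants that may change from line to line. "With overwhelming probability" (w.o.p.) means with probability at least $1-N^{-r}$ for every fixed $r$ and large $N$. We use that $\max_j|v_j|\le\ln N$ and $\|W\|\le3\sqrt N$ w.o.p.

With $V={\rm diag}(v_j)$ and $\Gamma={\rm diag}(\Gamma_j)$, write

$$H-E=\Gamma^{1/2}F(E)\Gamma^{1/2},\qquad F(E)=D(E)+W/\sqrt T,\qquad D(E)=\Gamma^{-1}(V-E).$$

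Thus $\psi$ is an eigenvector with energy $E$ exactly when $\varphi\propto\Gamma^{1/2}\psi$ is a null vector of $F(E)$.

In this appendix $V$ is fixed. More generally, we allow any real diagonal $D(E)=D^0-EB$ with $B>0$, provided that $T^{\pm1}$, $B_j^{\pm1}$ and $|D^0_j|$ are at most $N^C$. Almost surely there are $N$ distinct energies $E_n$ at which $F$ has a unit null vector $\varphi_n$. We attach to each of them the auxiliary variable

$$a_n=\tfrac12\langle\varphi_n,D(E_n)\varphi_n\rangle+(2\beta T)^{-1/2}\zeta_n,$$

where the $\zeta_n$ are independent standard normal variables. Since $D\varphi_n=-W\varphi_n/\sqrt T$, w.o.p. $|a_n|\le2\sqrt{N/T}$. Also $|E_n|\le N^C$ w.o.p.

For given $E$ and $a$, let $\ell$ be the unique real number for which

$$\sigma_j^2=\frac1{T[(D_j-a)^2+\ell]}$$

are positive and sum to 1. This number may be negative, and $\ell\le N/T$. It is the maximizer in

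$$U(a)=a^2+\max_\ell\,[\Lambda(a,\ell)-\ell],\qquad \Lambda(a,\ell)=\frac1T\sum_j\ln[(D_j-a)^2+\ell].$$

Let $z$ be a standard Gaussian vector, real for $\beta=1$ and complex for $\beta=2$. Put $X_j=\sigma_jz_j$, and let $\mu$ be the law of $X/\|X\|$.

**Proposition A.** *Let $\nu$ be the intensity measure of the triples $(E_n,a_n,\varphi_n)$, where $\varphi_n$ has a uniformly random sign or phase. For $|E|,|a|\le N^C$ the following hold.*

*(a) The conditional law of $\varphi$ given $(E,a)$ is at most $N^{C'}\mu$.*

*(b) Given $E$, the density of $a$ is proportional to $e^{-\beta TU(a)/2}$, up to a factor between $N^{-C'}$ and 1.*

*Proof. Step 1: the exact density.* Apply the Kac–Rice formula to the zeros of $(E,[\varphi])\mapsto F(E)\varphi$. At a zero, the derivative in $E$ is $-B\varphi$. The derivative in $\varphi$ is the compression $F_\perp$ of $F$ to $\varphi^\perp$. So the Jacobian is $\langle\varphi,B\varphi\rangle|\det F_\perp|^\beta$.

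The matrix $F_\perp$ is independent of $W\varphi$, and $\det F_\perp=\langle\varphi,({\rm adj}\,F)\varphi\rangle$, where ${\rm adj}$ denotes the adjugate. The conditional mean of the Jacobian is therefore

$$\Theta_E(\varphi)=\langle\varphi,B\varphi\rangle\;\mathbb E\,|\langle\varphi,({\rm adj}\,F(E))\varphi\rangle|^\beta\le\Theta_E^*:=\|B\|\;\mathbb E\,\|{\rm adj}\,F(E)\|^\beta .$$

The vector $y=W\varphi$ has density proportional to $\exp(-\beta\|y\|^2/2+\beta\langle\varphi,y\rangle^2/4)$. Evaluate it at $y=-\sqrt T D\varphi$ and multiply by the Gaussian density of $a$. The quartic terms cancel, leaving

$$d\nu\propto\Theta_E(\varphi)\exp\Big\{-\frac{\beta T}2\big[a^2+\|(D-a)\varphi\|^2\big]\Big\}\,dE\,da\,d\varphi,$$

where $d\varphi$ is the uniform probability measure on the sphere.

*Step 2: change of reference measure.* Let

$$Q(\varphi)=\sum_j|\varphi_j|^2/\sigma_j^2=T\|(D-a)\varphi\|^2+T\ell.$$

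Radial integration gives $d\mu=\prod_j\sigma_j^{-\beta}\,Q^{-\beta N/2}\,d\varphi$. Hence

$$d\nu\propto e^{-\beta TU(a)/2}\,\chi\,\Theta_E\,d\mu\,da\,dE,\qquad \chi=\big[(Q/N)e^{1-Q/N}\big]^{\beta N/2}\le1.$$

The proportionality constant does not depend on $E$ or $a$. Both claims follow once we prove

$$\int\chi\,\Theta_E\,d\mu\ge N^{-C}\Theta_E^*.\tag{A1}$$

*Step 3: the factor $\chi$.* Under $\mu$, the variable $N/Q$ has the law of $Y=N\sum_j\sigma_j^2|\theta_j|^2$, with $\theta$ uniform on the sphere. We have $\mathbb EY=1$, $0\le Y\le N$ and $|\nabla Y|\le2N$. With $\eta=N^{-1/2}$, the first two facts give

$$\mathbb P(Y<1+\eta)\ge\eta/2,\qquad \mathbb P(Y>1-\eta)\ge\eta/N.$$

Let $P=\mathbb P(|Y-1|<\eta)$. If $P\le\eta/4N$, then $Y$ clipped to $[1-\eta,1+\eta]$ takes its two extreme values with probabilities at least $\eta/4$ and $\eta/2N$. Its variance is then at least $1/(2N^3)$. The Poincaré inequality on the sphere bounds the same variance by $8NP$. In either case $P\ge N^{-4}/16$. On the event $|Y-1|<\eta$ we have $\chi\ge c$.

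*Step 4: the determinant.* Let $A$ be Hermitian, and let $e$ be a unit eigenvector with $|\langle e,Ae\rangle|=\|A\|$. We can write $X=X'+\beta^{-1/2}\sigma_{\min}\zeta e$, where $\zeta$ is a real standard normal variable independent of $X'$. Then $\langle X,AX\rangle$ is a quadratic polynomial in $\zeta$, with leading coefficient of modulus $\sigma_{\min}^2\|A\|/\beta$. Therefore

$$\mathbb P\big(|\langle X,AX\rangle|<N^{-10}\sigma_{\min}^2\|A\|\big)\le CN^{-5}.$$

Also $\mathbb P(\|X\|^2>N^5)\le N^{-5}$ and $\sigma_{\min}\ge N^{-C}$. Combining these bounds with Step 3 gives

$$\int\chi\,|\langle\varphi,A\varphi\rangle|^\beta\,d\mu\ge N^{-C}\|A\|^\beta.$$

Take $A={\rm adj}\,F(E)$, average over $F$, and use $\langle\varphi,B\varphi\rangle\ge N^{-C}\|B\|$. This proves (A1). ∎

The measure $\nu$ has total mass $N$. So any property that $X$ has w.o.p., uniformly in $E$ and $a$, holds w.o.p. for suitable multiples of all the $\varphi_n$.

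Fix a small $\delta>0$. Call a set of sites a *rectangle* if it is defined by confining $u_j$ and $v_j$ to intervals. There are at most $(N+1)^4$ rectangles. Call $z$ *regular* if:

- $\max_j|z_j|^2\le N^\delta$;
- in every rectangle with at least $N^\delta$ sites, at least three quarters of the sites have $|z_j|^2\ge1/100$.

A Gaussian vector is regular w.o.p., by the Chernoff bound. Consequently, for every $\gamma$, w.o.p. every eigenvector of $H$ has the form

$$|\psi_n(j)|^2=\frac{c_n|z_j|^2}{\Gamma_j[(D_j-a_n)^2+\ell_n]}\tag{A2}$$

with some $c_n>0$ and some regular $z$, which depends on $n$.

## Appendix B: The parameters of the Lorentzian

**Lemma B.** *Let $1<\gamma<\gamma_c$ and fix $E_*>0$. Then w.o.p., for all $|E_n|\le E_*$, we have $|a_n|\le C$ and $N^{-o(1)}\le\ell_n\le C$.*

*Proof.* Since $0<u_0<1$, we have $T\ge N^{1-u_0-o(1)}$. Moreover,

$$\vartheta:=T^{-1}\sum_{\Gamma_j\le1}\Gamma_j\ge N^{-o(1)}.$$

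Indeed, if $u_0+s_->0$, no width exceeds 1 for large $N$. Otherwise at most $N^{G(0)+o(1)}$ widths exceed 1, while the sites with small positive $u_j$ contribute at least $N^{G(0)-o(1)}$ to the sum.

For $w=a+ib$, $b>0$, define

$$m(w)=\frac1T\sum_j\frac1{D_j-w},\qquad \bar m(w)=\mathbb E\,m(w)=\frac1T\sum_j\Gamma_j\,m_p(E+\Gamma_jw),$$

where $m_p(x)=\int p(v)\,dv/(v-x)$. The terms $(D_j-w)^{-1}$ are independent and bounded by $1/b$. Their second moments are at most $\min(b^{-2},C\Gamma_j/b)$. Bernstein's inequality, (3) and a polynomially fine net give, w.o.p.,

$$|m-\bar m|\le T^{-1/3}\qquad\text{for } |E|\le E_*,\ |w|\le N^C,\ b\ge T^{-1/12}.\tag{B1}$$

Since $|m_p(x)|\le\min(C,1/{\rm Im}\,x)$, we have $|\bar m|\le C$ for $b\ge1$. Since $p$ is positive and continuous, ${\rm Im}\,\bar m\ge c\vartheta$ for bounded $w$.

At $\ell=b^2$, the sum $\sum_j\sigma_j^2$ equals ${\rm Im}\,m(a+ib)/b$, and this sum decreases with $\ell$. It follows that $\ell\le C_1$ for all $|a|\le N^C$, with a constant $C_1\ge1$. It also follows that $\ell\ge c\vartheta^2$ for bounded $a$.

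It remains to bound $a_n$. The derivative $\partial_a\Lambda(a,C_1)=-2\,{\rm Re}\,m(a+i\sqrt{C_1})$ is bounded. Using $C_1$ as a trial value of $\ell$ gives

$$U(a)\ge a^2-C|a|-C_1+\Lambda(0,C_1).$$

For $|a'|\le1$ we have $0<\ell\le C_1$, so $U(a')\le C+\Lambda(0,C_1)$. Thus $U(a)\ge U(a')+1$ for $|a|\ge C_0$, with a suitable constant $C_0$. By Proposition A(b), the expected number of $n$ with $|E_n|\le E_*$ and $C_0\le|a_n|\le N^C$ is at most $N^Ce^{-\beta T/2}$. ∎

The lemma gives $(D_j-a_n)^2+\ell_n=N^{o(1)}(1+D_j^2)$, uniformly in $j$. So (A2) becomes

$$|\psi_n(j)|^2=c_nN^{o(1)}L_j(E_n)|z_j|^2.\tag{B2}$$

The restriction $|E_n|\le E_*$ is harmless. Define the *central class* $S=\{j:|u_j-u_0|<\delta\}$. By (2), it omits only $o(N)$ sites. The hopping part of the $S$-block of $H$ has norm at most $3\sqrt{N/T}\,N^{-u_0+\delta}\to0$. By interlacing, the empirical spectral distribution of $H$ converges to $p$. The excluded fraction of eigenvalues therefore vanishes as $E_*\to\infty$.

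## Appendix C: Moments and overlaps

Here $\varepsilon$ denotes quantities that tend to zero with $\delta$. Let $H^{(j)}$ be $H$ with site $j$ removed. Averaging over $v_k$ gives the Wegner bound [17]

$$\mathbb E\,{\rm Im}\,(H-x)^{-1}_{kk}\le\pi\|p\|_\infty\qquad({\rm Im}\,x>0).\tag{C1}$$

The same bound holds for $H^{(j)}$. So the mean eigenvalue density of either matrix is at most $CN$.

For $|E|\le E_*$, define $t_j$ by $N^{-t_j}=\min\{1,\max(|v_j-E|,\Gamma_j)\}$. Then

$$0\le t_j\le(u_j)_+,\qquad L_j(E)=N^{2t_j-|u_j|+o(1)}.\tag{C2}$$

**Upper counts.** Divide the range of the $u_j$ into finitely many intervals of length at most $2\delta$, one of which defines $S$. A class with $u_j\approx u$ has $n\le N^{G(u)+\varepsilon}$ sites. We claim that, when $E$ is any of almost all eigenvalues in $[-E_*,E_*]$, every class satisfies

$$\#\{j\text{ in the class}:t_j\ge t\}\le N^{G(u)-t+\varepsilon}\qquad(t\ge0).\tag{C3}$$

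In particular, the set is empty when the exponent is negative.

By the Chernoff bound and a net, w.o.p. at most $Cnx+N^\delta$ sites of the class have $|v_j-E|\le x$, simultaneously for all $E$ and $x$. This proves (C3) when $nN^{-t}\ge N^{-\delta}$. No other $t$ occurs in the central class, because there $t_j\le u_0+\delta<1$.

Every other class has $n=o(N)$. The matrix $H^{(j)}$ is independent of $v_j$. By interlacing and (C1), the expected number of eigenvalues of $H$ within distance $x$ of $v_j$ is at most $1+CNx$. Take $x=N^{-\delta}/n$ and sum over the class. The result is $n+CN^{1-\delta}=o(N)$. Discarding these eigenvalues proves (C3).

**Lower counts.** Fix $0\le t\le u$ with $G(u)>t$, and take $\delta$ small. By the Chernoff bound, w.o.p. and for all $|E|\le E_*$, the rectangle

$$\mathcal R(u,t)=\{j:|u_j-u|<\delta,\ \tfrac12N^{-t}\le v_j-E\le N^{-t}\}$$

has at least $N^{G(u)-t-\varepsilon}$ sites. On it, $L_j(E)=N^{2t-u+O(\delta)}$. Regularity gives $|z_j|^2\ge1/100$ on three quarters of these sites.

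**Proof of Theorem 1(ii).** By (C2) and (C3), each class satisfies

$$\sum_{j\text{ in the class}}L_j(E)\le N^{G(u)+\varepsilon}.\tag{C4}$$

Hence $\sum_jL_j|z_j|^2\le N^{1+\varepsilon}$. The rectangle $\mathcal R(u_0,u_0)$ gives the lower bound $N^{1-\varepsilon}$. Normalization in (B2) now yields $c_n=N^{-1+O(\varepsilon)}$, which is (7).

Let $\alpha\le\alpha_0$. A site with $|\psi(j)|^2\ge N^{-\alpha}$ must have $1+|u_j|-2t_j\le\alpha+\varepsilon$. We apply (C3) to each class and let $\delta\to0$.

- Classes with $u\ge0$ give the exponent $\max_{\alpha'\le\alpha}f(\alpha')=f(\alpha)$, by (5).
- Classes with $u<0$ contribute only if $\alpha\ge1$. Their exponent is at most $G(0)\le f(1)\le f(\alpha)$.

For $\alpha<\alpha_{\min}$, all exponents are negative or no class contributes, so there are no such sites.

Conversely, let $\alpha_{\min}<\alpha'<\alpha$. Then $f(\alpha')>0$ by concavity. Take a maximizer $u$ in (5) for $\alpha'$, and put $t=(1+u-\alpha')/2$. The rectangle $\mathcal R(u,t)$ supplies $N^{f(\alpha')-\varepsilon}$ sites with $|\psi(j)|^2\ge N^{-\alpha}$. Letting $\alpha'\uparrow\alpha$ proves the counting formula.

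Summing over a finite grid of values of $\alpha$ gives $\tau(q)$. The sites with $|\psi(j)|^2<N^{-\alpha_0}$ contribute at most $N^{1-q\alpha_0}$, which does not exceed the term $\alpha=\alpha_0$. ∎

**Proof of Theorem 3.** Each $v_j$ is at distance at least $\omega/2$ from one of the two energies. Hence

$$L_j(E_n)L_j(E_m)\le4\,[L_j(E_n)+L_j(E_m)]\,\frac{\Gamma_j}{\omega^2+\Gamma_j^2}.$$

The last fraction equals $N^{y-|u_j-y|+o(1)}$. Equations (7) and (C4) then give $K_{nm}\le N^{k(y)+\varepsilon}$.

For the lower bound, let $u$ be a maximizer in (8) with $G(u)>u$. It is nonnegative, since the maximized function increases for $u<0$. Use the rectangle $\mathcal R(u,u)$ at the energy $E_n$. On at least half of its sites, both eigenvectors have $|z_j|^2\ge1/100$. There

$$L_j(E_n)\ge N^{u-\varepsilon},\qquad L_j(E_m)\ge N^{y-|u-y|-\varepsilon}.$$

These $N^{G(u)-u-\varepsilon}$ sites give $K_{nm}\ge N^{k(y)-\varepsilon}$.

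Finally, for $y\le u_0$ the maximizer lies in $[y,u_0]$. Comparison with the point $u_0$ gives $G(u)-u\ge1-u_0>0$. ∎

## Appendix D: The ergodic and localized phases

Let $h$ be the $j$th column of $H$ with its diagonal entry removed. It is independent of $H^{(j)}$, and it is Gaussian with covariance $(\Gamma_j/T)\Gamma$.

**Proof of Theorem 1(i).** Now $u_0<0$. Put $\Gamma_*=N^{-u_0}$ and take $\delta<|u_0|/10$. Then $N/2\le T\le N$.

By the semicircle law, all but $o(N)$ eigenvalues of the $S$-block of $W/\sqrt T$ have modulus in $[N^{-\delta},5]$. By the min–max principle, multiplying on both sides by $\Gamma^{1/2}$ rescales each eigenvalue by a factor in $[\Gamma_*N^{-\delta},\Gamma_*N^\delta]$. Adding $V$ and using interlacing, we find that almost all eigenvalues of $H$ satisfy

$$\Gamma_*N^{-3\delta}\le|E_n|\le\Gamma_*N^{2\delta}.\tag{D1}$$

The total weight of all eigenvectors outside $S$ is $|S^c|=o(N)$. So almost all of them also have weight at most $1/4$ outside $S$. Call an eigenvector with both properties *good*.

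Divide the range (D1) into $O(N^{1-2\delta})$ intervals of length $\omega=\Gamma_*N^{-1+4\delta}$. Almost all eigenvalues lie in intervals that contain at least $k=\lceil N^\delta\rceil$ good ones.

Take such an interval, with center $E_0$, and a site $j$. We adapt the argument of Ref. [18]. On the span of $k$ good eigenvectors, the projection onto $S^c$ has trace at most $k/4$. So there is a subspace of dimension at least $k/2-1$ whose unit vectors satisfy

$$x_j=0,\qquad \langle x,\Gamma x\rangle\ge\tfrac12\Gamma_*N^{-\delta},\qquad \|(H^{(j)}-E_0)x\|\le\omega.$$

The existence of such a subspace is a property of $H^{(j)}$ alone, so we can choose one independently of $h$. W.o.p. the projection of $h$ onto it has squared norm at least $c\,\Gamma_j\Gamma_*/N$. By a union bound, this holds for all sites and intervals at once.

For $E_n$ in the interval, the eigenvalue equation gives $|\langle x,h\rangle|\,|\psi_n(j)|\le2\omega$. Therefore

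$$|\psi_n(j)|^2\le CN^{-1+8\delta}\,\Gamma_*/\Gamma_j.$$

This settles the sites with $\Gamma_j\ge\Gamma_*N^{-8\delta}$.

For the remaining sites we use (A2). On $S$ we have $|D_k|\le2N^{3\delta}$. Also $|a_n|\le3$, so $-CN^{6\delta}\le\ell_n\le2$. Normalization and the regularity of $z$ on $S$ give $c_n\le C\Gamma_*N^{-1+7\delta}$.

If $\Gamma_j<\Gamma_*N^{-8\delta}$, then $|D_j|\ge|E_n|/(2\Gamma_j)\ge N^{5\delta}/2$. Hence $(D_j-a_n)^2+\ell_n\ge D_j^2/2$, and

$$|\psi_n(j)|^2\le8c_nN^\delta\,\Gamma_j/E_n^2\le CN^{-1+6\delta}.$$

Since $\delta$ is arbitrary, (i) follows. ∎

**Proof of Theorem 1(iii).** We first show that, for ${\rm Im}\,x>0$,

$$\mathbb E\,{\rm Im}\,{\rm tr}\,\Gamma(H^{(j)}-x)^{-1}\le CT.\tag{D2}$$

The sites with $\Gamma_k\le1$ are covered by (C1). Let $n\le T$ be the number of other sites. For them we use a result of Ref. [19]: if $W'$ is an $n\times n$ matrix distributed like $W$, and $A$ is any fixed matrix of the same symmetry class, then the mean eigenvalue density of $A+W'/\sqrt n$ is at most $Cn$. After rescaling, the density for $A+W'/\sqrt T$ is at most $C\sqrt{nT}\le CT$.

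By the Schur complement formula, the block of $\Gamma^{1/2}(H^{(j)}-x)^{-1}\Gamma^{1/2}$ on these sites is

$$(W'/\sqrt T+A-iY-i\eta)^{-1}.$$

Here $\eta>0$, and the matrices $A$ and $Y\ge0$ have the symmetry of $W'$ and are independent of it. By analyticity, this block is the average of $(W'/\sqrt T+A-rY-i\eta)^{-1}$ over a standard Cauchy variable $r$. The expected imaginary part of its trace is therefore at most $CT$. This proves (D2).

Now $u_0>1$. Take $\delta<(u_0-1)/5$ and $j\in S$, so that $\Gamma_j\le N^{-1-4\delta}$. Let $(\mu_k,e_k)$ be the eigenpairs of $H^{(j)}$, and put $w_k=|\langle e_k,h\rangle|^2$. By (D2), the measure $\mathbb E\sum_kw_k\delta_{\mu_k}$ has density at most $C\Gamma_j$. Its total mass is at most $N^C$.

Put $d=N^{-1-\delta}$, and recall that $H_{jj}$ is independent of $H^{(j)}$ and $h$. By (C1), with probability $1-o(1)$ no $\mu_k$ lies within $2d$ of $H_{jj}$. On this event, the sum $\sum_kw_k/|\mu_k-H_{jj}|$ has expectation at most $C\Gamma_j\ln N$. So it is at most $N^{-\delta}d$ with probability $1-o(1)$.

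The secular function $H_{jj}-E-\sum_kw_k/(\mu_k-E)$ then changes sign on $|E-H_{jj}|\le d$. Its zero is an eigenvalue of $H$, and the corresponding eigenvector satisfies

$$|\psi(j)|^{-2}=1+\sum_k\frac{w_k}{(\mu_k-E)^2}\le1+2N^{-\delta}.$$

With probability tending to one, this happens for $N-o(N)$ sites. Distinct sites give distinct eigenvectors. ∎

## Appendix E: Level statistics

We use the following theorem of Landon, Sosoe and Yau (Theorem 2.2 of Ref. [20]). Let $V'$ be a fixed diagonal matrix with $\|V'\|\le N^C$. Suppose its Stieltjes transform satisfies $c\le{\rm Im}\,m_{V'}(x)\le C$ for $|{\rm Re}\,x|\le R$ and $\eta\le{\rm Im}\,x\le10$. Suppose also that

$$N^{-1+c}\le\eta\le N^{-c},\qquad R\le N^{-c},\qquad N^c\eta\le r\le N^{-c}R^2.$$

Then the local correlation functions of $V'+\sqrt{r/N}\,W$ at energy 0 converge to those of the GOE. They are unfolded with the density ${\rm Im}\,w/\pi$, where $w$ is the solution of $w=m_{V'}(rw)$ in the upper half-plane.

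Under the hypotheses of Theorem 4, $u_0=\gamma-1$ and $N^{-1+c}\le\Gamma_j\le2r$, where $r=T/N=N^{-u_0+o(1)}$. Let $\xi_n(E)$ be the ordered eigenvalues of $F(E)$. Each decreases with $E$ and vanishes at $E_n$.

**Statistics of the $\xi_n$.** We have $rF(E)=V'+\sqrt{r/N}\,W$ with $V'=rD(E)$, and $m_{V'}(x)=m(x/r)$. Equation (B1) and the bound $\Gamma_j/r\le2$ verify the hypotheses above, with $\eta=rT^{-1/12}$ and $R=N^{-u_0/4}$.

Moreover, $m(w)=m_p(E+i0)+o(1)$ locally uniformly in the upper half-plane. By Rouché's theorem, the fixed point has ${\rm Im}\,w=\pi p(E)+o(1)$. The GOE bulk process is determined by its correlation functions, so $\{Tp(E)\xi_n(E)\}$ converges to it in law.

**Slopes of the $\xi_n$.** Fix $E'$ with $|E'-E|\le1$. We have $\xi_n'(E')=-\langle\varphi,\Gamma^{-1}\varphi\rangle$, where $\varphi$ is the corresponding unit eigenvector of $F(E')$.

Apply Proposition A with $D^0=D(E')$ and $B=1$. The proof of Lemma B is unchanged when all $D_j$ are shifted by a bounded amount. So for eigenvalues $|\xi|\le1$, the parameter $a$ is bounded and $c\le\ell\le C$. Put $b=\sqrt\ell$ and $w=\xi+a+ib$. The equation ${\rm Im}\,m(w)=b$ gives $b=\pi p(E')+o(1)$, and

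$$\sum_j\frac{\sigma_j^2}{\Gamma_j}=\frac1{Tb}\sum_j{\rm Im}\,\frac1{v_j-E'-\Gamma_jw}=(1+o(1))\frac NT .$$

The last step holds w.o.p., uniformly in $w$, by Bernstein's inequality and a net. Indeed, the summands are positive, are at most $CN^{1-c}$, and have mean $\pi p(E')+o(1)$.

No term of $\sum_j\sigma_j^2$ or of $\sum_j\sigma_j^2/\Gamma_j$ exceeds a fraction $N^{-c}$ of its sum. Both sums therefore change only by a factor $1+o(1)$, w.o.p., when Gaussian factors $|z_j|^2$ are inserted. By Proposition A(a), w.o.p.

$$\xi_n'(E')=-(1+o(1))\,N/T\qquad\text{whenever }|\xi_n(E')|\le1.$$

**Conclusion.** By Fubini's theorem, with probability tending to one this holds for all $E'$ outside a set of measure smaller than any prescribed power of $1/N$. The slopes are always at most $N^C$, so that set is negligible. Integrating between $E$ and $E_n$ gives

$$N(E_n-E)=(1+o(1))\,T\xi_n(E)+o(1)$$

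whenever either $N(E_n-E)$ or $T\xi_n(E)$ is bounded. This proves Theorem 4. ∎
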